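\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bx}{\mathbin{\Box}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\C}{\mathsf C}
\newcommand{\K}{\mathsf K}
\newcommand{\M}{\mathsf M}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Crossed modules of monoids]{Crossed modules of monoids beyond
invertibility and cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
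B\"ohm proved that relative categories of monoids are equivalent to relative
crossed modules, provided that infinitely many canonical morphisms
$q_1,q_2,\dots$ are invertible. We extend this theorem in two directions.
\begin{itemize}
\item[-] It is enough that $q_1$ is invertible, $q_2$ is an epimorphism stable
under monoidal products, and $q_3$ is an epimorphism. Invertibility of $q_1$
alone is not enough, and neither is that of $q_1$ and $q_2$.
\item[-] For bimonoids, working with cotensor products, neither
cocommutativity nor symmetry of the braiding is needed. Only the condition on
$q_1$ remains, and it is automatic over a Hopf monoid.
\end{itemize}
As an application we identify the groupoids which correspond to Majid's braided
crossed modules.
\end{abstract}

\maketitle

\section*{Introduction}

A category internal to groups can be recovered from its group of objects, the
kernel of its source map, and the crossed module \cite{Whitehead} which these
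two groups form \cite{BrownSpencer}. This description persists in all
semi-abelian categories \cite{Janelidze}, among them those of cocommutative Hopf
algebras \cite{GSV} and of many cocommutative Hopf monoids \cite{SciandraZuo}.
It also holds for ordinary monoids under a Schreier condition
\cite{Patchkoria}, and it has several versions for more general Hopf algebras
\cite{Aguiar,FLV,Majid}.

B\"ohm \cite{BohmI,BohmII} developed a framework for monoids in an arbitrary
monoidal category, in which composable pairs are given by a pullback $\Box$
relative to a class of spans. If $A$ is the monoid of morphisms and $Y$ is the
kernel of the source morphism, then multiplication induces morphisms
$$
q_n:Y\ot A^{\Box\, n-1}\longrightarrow A^{\Box\, n},\qquad n\geq 1,
$$
where $A^{\Box\, 0}$ is the monoid $B$ of objects. Her main result
\cite[Theorem 3.10]{BohmII} describes by crossed modules those relative
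categories for which \emph{every} $q_n$ is invertible. Its application to
bimonoids needs a symmetric monoidal category, a cocommutative $B$, and further
cocommutativity conditions on the source and the target.

In B\"ohm's examples the invertibility of $q_1$, which says that $A$ is a
semidirect product, implies that of all $q_n$. One would like the theorem to
hold with this hypothesis only. We show that this is false in general, but true
for all bimonoids. Call an epimorphism \emph{stable} if its monoidal products
with identity morphisms are epimorphisms. In B\"ohm's setting we prove the
following.
\begin{itemize}
\item[-] If $q_2$ is a stable epimorphism and $q_3$ is an epimorphism, then a
reflexive graph of monoids has at most one structure of a relative category, and
it has one exactly when a Peiffer condition holds (Theorem \ref{thm:graph}).
Nothing is assumed to be invertible here.
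\item[-] If also $q_1$ is invertible, then these relative categories are
equivalent to crossed modules (Theorem \ref{thm:xmod}). This contains
\cite[Theorem 3.10]{BohmII}.
\item[-] If only $q_1$ is invertible, then non-isomorphic categories can have
the same pre-crossed module. If only $q_1$ and $q_2$ are invertible, then the
Peiffer condition does not imply associativity. Moreover, no finite part of
B\"ohm's hypothesis implies the rest (Theorem \ref{thm:sharp}).
\end{itemize}
We do not know whether the word `stable' can be omitted. For bimonoids we use
cotensor products, which agree with the relative pullbacks in B\"ohm's case, and
obtain the following.
\begin{itemize}
\item[-] Over any bimonoid, in any braided monoidal category with equalizers
preserved by the monoidal product, the categories with invertible $q_1$ are
equivalent to commutative Yetter--Drinfeld monoids (Theorem \ref{thm:YD}). Over
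a Hopf monoid this covers all categories.
\item[-] The categories whose underlying graph consists of Hopf algebras are
equivalent to the braided crossed modules of \cite{Majid}, and they are
groupoids (Theorem \ref{thm:Majid} and Proposition \ref{prop:groupoid}).
\end{itemize}
Majid left open what the groupoid of a braided crossed module should be; for a
simplicial approach to these crossed modules see \cite{EmirPaseka}. Our
groupoids satisfy all of his axioms for a strict quantum 2-group except one, and
we show that this one cannot be kept.

The idea of detecting a composition on the kernels comes from
$\mathsf{cat}^1$-groups \cite{Loday} and the `Smith is Huq' condition
\cite{MFVdL}; for Schreier graphs of monoids see \cite{BMMS}. The morphisms
$q_n$, the formula for the composition and the proof of its associativity are
taken from \cite[Section 3]{BohmII}. The additional ingredient is a proof of the
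interchange law which inverts nothing. Categories defined by cotensor products,
and their relation to crossed modules over a Hopf algebra, go back to Aguiar
\cite{Aguiar}. When the base has an invertible antipode, Theorem \ref{thm:YD} is
also close to the known structure theory of Hopf bimodules
\cite{Schauenburg,BespalovDrabant,SciandraSimons}, and we do not claim that case
as new. Our proof uses neither an antipode nor coequalizers.

Section \ref{sec:comp} contains the argument common to both settings. It is
applied to relative categories in Section \ref{sec:rel} and to bimonoids in
Section \ref{sec:bim}.

\section{Compositions versus Peiffer conditions}\label{sec:comp}

As in \cite{BohmI,BohmII}, whose arXiv numbering we follow, $g.f$ is the
composite of $f$ followed by $g$, and the monoidal product of objects is written
by juxtaposition. For morphisms we write $\ot$. The monoidal unit is $I$ and
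coherence isomorphisms are omitted. The structure morphisms of monoids and
comonoids are $m,u$ and $\delta,\varepsilon$, and a braiding is called $c$.

For morphisms $f:X\to N$ and $g:X'\to N$ into a monoid we put
$$
f*g:=m.(f\ot g):XX'\to N .
$$
This operation is associative, and $h.(f*g)=(h.f)*(h.g)$ for every monoid
morphism $h$. So if $f*g$ is an epimorphism, then two monoid morphisms which
agree on $f$ and on $g$ are equal. A morphism $g$ is a \emph{stable epimorphism}
if $g\ot 1_X$ and $1_X\ot g$ are epimorphisms for all objects $X$. Split
epimorphisms are stable, and so are all epimorphisms in a biclosed monoidal
category.

\begin{definition}
A \emph{context} over a monoidal category $\C$ is a monoidal category
$(\K,\Box,B)$ with a faithful functor (not denoted) from $\K$ to the category of
monoids in $\C$, subject to the following conditions.
\begin{itemize}
\item[(C1)] $\K$ has an initial object whose underlying monoid is $I$. We call
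it $I$ as well, and write $u$ for the morphisms out of it.
\item[(C2)] Let $f:X\to N$ and $f':X'\to N$ be morphisms of $\K$ such that
$f*f'$ is an epimorphism in $\C$, and let $A$ be an object of $\K$. Then a
monoid morphism $g:N\to A$ is in $\K$ whenever $g.f$ and $g.f'$ are.
\end{itemize}
A \emph{graph} is a morphism $i:B\to A$ in $\K$. A \emph{composition} on it is a
morphism $d:A\bx A\to A$ in $\K$ with $d.(1\bx i)=1=d.(i\bx 1)$. A
\emph{category} is a graph with an associative composition; that is, a monoid in
$\K$.
\end{definition}

\begin{example}\label{ex:span}
Let $\cS$ be a monoidal admissible class of spans in $\C$ satisfying
\cite[Assumption 4.1]{BohmI}; this is the setting of \cite{BohmII}. We write a
span as the pair of its left and right legs. Let $B$ be a monoid with
$(1_B,1_B)\in\cS$. Let $\K$ be the category of spans of monoids $(t,s)$ from $B$
to $B$ whose \emph{legs are in $\cS$}, meaning that $(t,1)$ and $(1,s)$ belong
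to $\cS$. By \cite[Proposition 3.7, Example 4.4, Corollary 4.6]{BohmI}, $\K$ is
monoidal with unit $B$. Here $X\bx X'$ is the $\cS$-relative pullback in $\C$ of
$s:X\to B$ and $t:X'\to B$. Its projections $p_1,p_2$ are monoid morphisms,
jointly monic in $\C$.

The span $(u,u)$ with apex $I$ is initial. Condition (C2) holds since $s.g=s$
and $t.g=t$ are equalities of monoid morphisms, which can be tested on $f$ and
$f'$. The graphs are the reflexive graphs of monoids with legs in $\cS$ (for
which $(1_B,1_B)\in\cS$ is automatic by \cite[Lemma 2.4]{BohmI}). The categories
are the $\cS$-relative categories in the category of monoids in $\C$.
\end{example}

\begin{example}\label{ex:bicomod}
Let $\M$ be a braided monoidal category with equalizers which are preserved by
the monoidal product in each variable. The monoids in $\M$ form a monoidal
category, whose equalizers are computed in $\M$ and are preserved in the same
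way. A bimonoid $B$ is a comonoid in it. Let $\K$ be the category of its
bicomodules; that is, of monoids $X$ with commuting coactions
$\lambda:X\to BX$ and $\rho:X\to XB$ which are monoid morphisms. It is monoidal
\cite{Aguiar} via the cotensor product, which is the equalizer
$$
j:X\bx X'\to XX'\qquad\text{of}\qquad \rho\ot 1,\ 1\ot\lambda:XX'\to XBX' .
$$
The unit constraints $X\cong B\bx X$ and $X\cong X\bx B$ are induced by
$\lambda$ and $\rho$. The monoid $I$ with the coactions $u$ is initial, and (C2)
holds since colinearity of $g$ amounts to two equalities of monoid morphisms. So
$\K$ is a context over $\M$. We call its categories \emph{cotensor categories}.
\end{example}

For a graph $i:B\to A$ in any context put $Y:=A\bx I$. For each object $X$ of
$\K$ consider
$$
\alpha_X:=1\bx u:Y\to A\bx X,\qquad
\beta_X:=i\bx 1:X\to A\bx X,
$$
$$
q_X:=\alpha_X*\beta_X:YX\to A\bx X .
$$
The first two are morphisms of $\K$, and the third is a morphism of $\C$. We
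write $q_{n+1}$ for $q_X$ with $X=A^{\Box\, n}$; in Example \ref{ex:span} these
are the morphisms of \cite[Lemma 3.1]{BohmII}. We abbreviate
$$
p:=\alpha_B:Y\to A,\qquad \alpha:=\alpha_A,\qquad \beta:=\beta_A,\qquad
\iota:=1\bx i:A\to A\bx A .
$$
Then $q_1=p*i$ and $q_2=\alpha*\beta$. By the initiality of $I$ and the
functoriality of $\Box$,
\begin{equation}\label{eq:iota}
\iota.p=\alpha,\qquad \iota.i=\beta.i,\qquad\text{hence}\qquad
\iota.q_1=\alpha*(\beta.i).
\end{equation}
Finally put $r:=(\beta.p)*\alpha:Y^2\to A\bx A$.

\begin{definition}
A graph satisfies the \emph{Peiffer condition} if there is a morphism
$d:A\bx A\to A$ in $\C$ such that
\begin{equation}\label{eq:P}
d.q_2=p*1\qquad\text{and}\qquad d.r=p*p .
\end{equation}
\end{definition}

Note that $d$ is not required to be multiplicative, or to be compatible with any
further structure.

\begin{theorem}\label{thm:core}
Consider a graph, in any context, for which $q_1$ and $q_2$ are stable
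epimorphisms.
\begin{itemize}
\item[(1)] It admits a composition if and only if it satisfies the Peiffer
condition. The composition is then unique; it is the morphism $d$ of
\eqref{eq:P}.
\item[(2)] If $q_3$ is an epimorphism, then this composition is associative.
\end{itemize}
\end{theorem}

\begin{proof}
(1) A composition $d$ is a monoid morphism with $d.\beta=1$ and
$d.\alpha=d.\iota.p=p$. So it satisfies \eqref{eq:P}, and it is unique because
$q_2$ is an epimorphism.

Conversely, let $d$ satisfy \eqref{eq:P}. Pre-composing the first equality with
$1\ot u$ and with $u\ot 1$ gives $d.\alpha=p$ and $d.\beta=1$. In particular $d$
is unital. Next, for every morphism $g$ in $\C$ with codomain $A\bx A$,
\begin{equation}\label{eq:lin}
d.(\alpha*g)=p*(d.g),\qquad d.(g*\beta)=(d.g)*1 .
\end{equation}
It is enough to see this for $g=1$ and hence, by the stability of $q_2$, for
$g=q_2$. In that case the multiplicativity of $\alpha$, $\beta$ and $p$ gives
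\begin{align*}
d.(\alpha*\alpha*\beta)&=d.q_2.(m\ot 1)=p*p*1=p*(d.q_2),\\
d.(\alpha*\beta*\beta)&=d.q_2.(1\ot m)=p*1*1=(d.q_2)*1 .
\end{align*}
By \eqref{eq:iota} and \eqref{eq:P} we have $d.\iota.q_1=p*i=q_1$, so that
$d.\iota=1$.

We now extend the second equality of \eqref{eq:P} in two steps. First,
\begin{equation}\label{eq:step}
d.((\beta.p)*\iota)=p*1 .
\end{equation}
Indeed, after pre-composition with the epimorphism $1\ot q_1$, the left hand
side becomes $d.(r*(\beta.i))$ by \eqref{eq:iota}. By \eqref{eq:lin} this is
$(d.r)*i=p*p*i=p*q_1$. Second,
\begin{equation}\label{eq:swap}
d.(\beta*\alpha)=1*p .
\end{equation}
Indeed, \eqref{eq:iota} and \eqref{eq:step} give
$$
d.((\beta.q_1)*\alpha)=d.\big((\beta.p)*(\iota.(i*p))\big)=p*i*p=q_1*p ,
$$
and $q_1\ot 1$ is an epimorphism. From \eqref{eq:lin} and \eqref{eq:swap} we
obtain
$$
d.m.(q_2\ot q_2)=d.(\alpha*\beta*\alpha*\beta)=p*1*p*1
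=m.(d\ot d).(q_2\ot q_2).
$$
Since $q_2\ot q_2=(q_2\ot 1).(1\ot q_2)$ is an epimorphism, $d$ is
multiplicative. It belongs to $\K$ by (C2), applied to $\alpha$ and $\beta$.
Thus it is a composition.

(2) Put $N:=A\bx A$. Then $\alpha_N=(1\bx i\bx i).p$ and
$\beta_N=i\bx 1\bx 1$. By the unit laws and the functoriality of $\Box$,
$$
(d\bx 1).\alpha_N=\alpha=(1\bx d).\alpha_N,\qquad
(d\bx 1).\beta_N=1,\qquad (1\bx d).\beta_N=\beta.d .
$$
So both monoid morphisms $d.(d\bx 1)$ and $d.(1\bx d)$ give $p*d$ when
pre-composed with the epimorphism $q_3=\alpha_N*\beta_N$.
\end{proof}

In our two examples the monoid $B$ may vary. In Example \ref{ex:span}, a
\emph{morphism of graphs} is a pair of monoid morphisms $b:B\to B'$ and
$a:A\to A'$ commuting with $s$, $t$ and $i$. In Example \ref{ex:bicomod} it is a
bimonoid morphism $b$ and a monoid morphism $a$ with $a.i=i'.b$,
$\lambda'.a=(b\ot a).\lambda$ and $\rho'.a=(a\ot b).\rho$. In either case it
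induces monoid morphisms $y:Y\to Y'$ and $a\bx a:A\bx A\to A'\bx A'$ (for
Example \ref{ex:span} see \cite[Propositions 3.5 and 3.7]{BohmI}). It is a
\emph{functor} if $d'.(a\bx a)=a.d$.

\begin{lemma}\label{lem:functor}
In Examples \ref{ex:span} and \ref{ex:bicomod}, a morphism of graphs between two
categories is a functor whenever $q_2$ is an epimorphism for its domain.
\end{lemma}

\begin{proof}
We have $p'.y=a.p$, $(a\bx a).\alpha=\alpha'.y$ and $(a\bx a).\beta=\beta'.a$,
as is seen by composing with the projections, respectively with $j$. Hence
$d'.(a\bx a).q_2=(a.p)*a=a.d.q_2$.
\end{proof}

\section{Relative categories of monoids versus crossed modules}\label{sec:rel}

Throughout this section $\C$ and $\cS$ are as in Example \ref{ex:span}. Writing
$e:Y=A\bx I\to I$ for the second projection, for any span $X$ in $\K$ we have
\begin{equation}\label{eq:proj}
p_1.\alpha_X=p,\quad p_2.\alpha_X=u.e,\quad
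p_1.\beta_X=i.t,\quad p_2.\beta_X=1 .
\end{equation}
Consequently $p_1.q_X=q_1.(1\ot t)$ and $p_2.q_X=e\ot 1$.

\subsection{The equivalence}

\begin{theorem}\label{thm:graph}
The following categories are isomorphic.
\begin{itemize}
\item The category whose\\
\underline{objects} are the $\cS$-relative categories of monoids for which $q_2$
is a stable epimorphism and $q_3$ is an epimorphism;\\
\underline{morphisms} are the functors.
\item The category whose\\
\underline{objects} are the reflexive graphs of monoids with legs in $\cS$ for
which $q_2$ is a stable epimorphism, $q_3$ is an epimorphism and the Peiffer
condition holds;\\
\underline{morphisms} are the morphisms of graphs.
\end{itemize}
\end{theorem}

\begin{proof}
The projection $p_1:A\bx A\to A$ is split by $\iota$. So
$q_1.(1\ot t)=p_1.q_2$ is a stable epimorphism, and therefore so is $q_1$. Now
Theorem \ref{thm:core} and Lemma \ref{lem:functor} apply.
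\end{proof}

\begin{example}\label{ex:additive}
Let $\C$ be additive with pullbacks and let $\cS$ contain all spans. Then the
hypotheses on $q_2$ and $q_3$ hold for every reflexive graph. Indeed, let $K$ be
the kernel of $s:A\to B$ and let $\kappa:K\to Y$ be the morphism whose
components are the inclusion and $0$. Then $A\bx X$ is the direct sum of $K$ and
$X$, with the injections $\alpha_X.\kappa=q_X.(\kappa\ot u)$ and
$\beta_X=q_X.(u\ot 1)$. So every $q_X$ is a split epimorphism.

For algebras over a field, the two equalities of \eqref{eq:P} become the
classical conditions $(\ker s)(\ker t)=0$ and $(\ker t)(\ker s)=0$. Here $q_2$
is not invertible even for a square-zero extension $A=I\oplus V$ of $B=I$ with
$V\neq 0$, although $q_1$ is.
\end{example}

\begin{example}
Let $\C$ be the category of sets and let $\cS$ contain all spans. Surjectivity
of $q_1$ says that $s$ is \emph{weakly Schreier}; see \cite{Faul}. It implies
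the surjectivity of every $q_X$, since $q_X(v,\xi)=(v\cdot it(\xi),\xi)$. Hence
a weakly Schreier reflexive graph of monoids is an internal category, in a
unique way, if and only if
$$
v\cdot it(a)=v'\cdot it(a)\ \Rightarrow\ va=v'a,\qquad\quad
it(v)\cdot v'=v''\cdot it(v)\ \Rightarrow\ vv'=v''v
$$
for all $a\in A$ and $v,v',v''\in Y$. A different family of non-Schreier
internal categories is constructed in \cite{Pirashvili}.
\end{example}

Recall from \cite[Theorem 2.1]{BohmII} that a \emph{pre-crossed module} consists
of monoids $B$ and $Y$, monoid morphisms $e:Y\to I$ and $k:Y\to B$, and a
distributive law $x:BY\to YB$, such that
\begin{itemize}
\item[-] the spans $(1_Y,e)$ and $(1_B,1_B)$ belong to $\cS$;
\item[-] $(e\ot 1).x=1\ot e$ and $(k*1).x=1*k$;
\item[-] the morphism from $Y$ to the relative pullback of $e\ot 1:YB\to B$ and
$u:I\to B$, with the components $1\ot u$ and $e$, is invertible.
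\end{itemize}
A morphism is a pair of monoid morphisms $b:B\to B'$ and $y:Y\to Y'$ with
$e'.y=e$, $k'.y=b.k$ and $x'.(b\ot y)=(y\ot b).x$. The cited theorem says that
\begin{equation}\label{eq:semi}
A:=YB,\qquad i:=u\ot 1,\qquad s:=e\ot 1,\qquad t:=k*1
\end{equation}
defines an equivalence from pre-crossed modules to the reflexive graphs of
monoids for which $(1,s)\in\cS$ and $q_1$ is invertible. By
\cite[Lemma 2.2]{BohmII}, $(t,1)\in\cS$ if and only if $(k,1)\in\cS$.

Assume that $(k,1)\in\cS$, and identify $A\bx I$ with $Y$. Then $p=1\ot u$ and
$q_1=1$. Put $w_2:=q_2$ and $w_3:=q_3.(1\ot w_2)$. By \eqref{eq:proj}, these
morphisms and $r$ are determined by the pre-crossed module as follows.
\begin{align*}
w_2&:Y^2B\to YB\bx YB, & p_1.w_2&=1\ot(k*1), & p_2.w_2&=e\ot 1\ot 1,\\
w_3&:Y^3B\to YB\bx(YB\bx YB), & p_1.w_3&=1\ot(k*k*1), & p_2.w_3&=e\ot w_2,\\
r&:Y^2\to YB\bx YB, & p_1.r&=x.(k\ot 1), & p_2.r&=1\ot(u.e).
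\end{align*}
In the notation of \cite[Lemma 3.4]{BohmII}, $w_2=b_2$ and
$w_3=(1\bx b_2).b_3$.

\begin{theorem}\label{thm:xmod}
The following categories are equivalent.
\begin{itemize}
\item The category whose\\
\underline{objects} are the $\cS$-relative categories of monoids for which $q_1$
is invertible, $q_2$ is a stable epimorphism and $q_3$ is an epimorphism;\\
\underline{morphisms} are the functors.
\item The category whose\\
\underline{objects} are the pre-crossed modules $(B,Y,e,k,x)$ such that
\begin{itemize}
\item[(a)] $(k,1)\in\cS$,
\item[(b)] $w_2$ is a stable epimorphism and $w_3$ is an epimorphism,
\item[(c)] $m\ot 1:Y^2B\to YB$ factors as $d.w_2$ in $\C$, and $d.r=m\ot u$;
\end{itemize}
\underline{morphisms} are the morphisms of pre-crossed modules.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:graph}, the first category is isomorphic to a full
subcategory of the reflexive graphs with $(1,s)\in\cS$ and invertible $q_1$.
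This subcategory is closed under isomorphisms. So we only have to decide when
the graph \eqref{eq:semi} belongs to it. Its legs are in $\cS$ exactly when (a)
holds. If $q_2=w_2$ is a stable epimorphism, then $q_3$ is an epimorphism if and
only if $w_3=q_3.(1\ot w_2)$ is; this gives (b). Finally $p*1=m\ot 1$ and
$p*p=m\ot u$, so the Peiffer condition is (c).
\end{proof}

\begin{remark}
Like \cite[Theorem 3.10]{BohmII}, this equivalence is a restriction of
\eqref{eq:semi}. Restricting it further to the objects for which all $q_n$ are
invertible gives B\"ohm's theorem. When $w_2$ is invertible, (c) is the single
equation
$$
(m\ot 1).w_2^{-1}.r=m\ot u
$$
on $Y^2$, in place of her condition on $YBY$. For sets it reads
$(k(v)\tr v')v=vv'$. The invertibility of $q_1$ cannot be weakened in Theorem
\ref{thm:xmod}, since every graph \eqref{eq:semi} has this property.
\end{remark}

\subsection{Sharpness of the hypotheses}

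\begin{theorem}\label{thm:sharp}
Each of the following occurs in some symmetric monoidal category with pullbacks,
with $\cS$ the class of all spans and with $B=I$.
\begin{itemize}
\item[(1)] A reflexive graph of monoids with invertible $q_1$ underlies two
non-isomorphic categories.
\item[(2)] A reflexive graph of monoids with invertible $q_1$ and $q_2$
satisfies the Peiffer condition but underlies no category.
\item[(3)] For any given $n\geq 3$, there is a category for which
$q_1,\dots,q_n$ are invertible but $q_{n+1}$ is not an epimorphism.
\end{itemize}
\end{theorem}

By (1), no axioms on pre-crossed modules make the functor of Theorem
\ref{thm:xmod} an equivalence on all categories with invertible $q_1$. By (2),
the conditions on $q_3$ and $w_3$ cannot be dropped. The categories in (3) are
covered by Theorem \ref{thm:xmod} but not by \cite[Theorem 3.10]{BohmII}.

\begin{proof}
Note first that for $B=I$ we have $Y=A$ and $q_1=1$.

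(1) Take pointed sets with the smash product. The monoids are the monoids with
zero, and $I=\{0,1\}$. Let $A=\{0,1,\kappa\}$ with $\kappa^2=0$, and let $s=t$
send $\kappa$ to $0$. Then $A\bx A=\{(1,1)\}\cup\{0,\kappa\}^2$, and the product
of any two elements of $\{0,\kappa\}^2$ is $(0,0)$. Put $d(1,1)=1$, and on
$\{0,\kappa\}^2$ let $d$ be any monoid structure on $\{0,\kappa\}$ with neutral
element $0$. This is an associative composition. The choice
$d(\kappa,\kappa)=0$ gives a groupoid, and the choice $d(\kappa,\kappa)=\kappa$
does not.

For (2) and (3) fix a finite set $T$ with at least three elements. An object of
$\C$ is a pointed set $(X,o)$ in which each element $\xi$ has a \emph{support}
$|\xi|\subseteq T$, with $|o|=\emptyset$. A morphism is a pointed map $g$ with
$|g(\xi)|\subseteq|\xi|$ for all $\xi$. Finite limits are those of sets, the
support of a tuple being the union of the supports of its entries. Define the
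monoidal product as the subobject
$$
XX':=\{(\xi,\xi')\in X\times X'\ :\ |\xi|\cup|\xi'|\neq T,\ \text{or }\xi=o,\
\text{or }\xi'=o\}.
$$
This is functorial. Both $(XX')X''$ and $X(X'X'')$ consist of those triples
which have support different from $T$ or at most one entry different from $o$.
So the Cartesian constraints restrict, and make $\C$ a symmetric monoidal
category. Its unit is the terminal object $\{o\}$.

Choose a tournament on $T$ which is transitive on every proper subset. Let
$A:=T\cup\{o\}$, with $|v|=\{v\}$ for $v\in T$. Define $\mu:A\times A\to A$ so
that $o$ is neutral, $\mu(v,v)=v$, and $\mu(v,v')$ is the winner of $v$ and $v'$
for distinct $v,v'\in T$. This is a commutative operation and a morphism of
$\C$. It is associative on the triples which belong to $A^3=AAA$. So its
restriction to $AA$ makes $A$ a monoid in $\C$, and therefore a reflexive graph
of monoids over $I$.

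Here $A^{\Box\, l}$ is the Cartesian power $A^{\times l}$ with componentwise
multiplication, and $q_l$ is the inclusion of the monoidal product
$A(A^{\times(l-1)})$ in $A^{\times l}$. If $l$ is smaller than the cardinality
of $T$, then no $l$-tuple has support $T$, and $q_l$ is invertible. If $l$
equals this cardinality, then $q_l$ misses the tuples listing all elements of
$T$. Then it is not an epimorphism: the constant map and the indicator map of
these tuples, with values in a two-point object with empty supports, agree on
its image.

In particular $q_2$ is invertible. Since $r(v,v')=(v',v)$ and $\mu$ is
commutative, $d=\mu$ satisfies \eqref{eq:P}. By Theorem \ref{thm:core}~(1),
$\mu$ is the unique composition. For (3), take a linearly ordered set $T$ with
$n+1$ elements; then $\mu$ is associative. For (2), take $T=\{1,2,3\}$ where $2$
beats $1$, $3$ beats $2$ and $1$ beats $3$. Then $\mu(\mu(1,2),3)=3$ whereas
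$\mu(1,\mu(2,3))=1$.
\end{proof}

\section{Cotensor categories versus Yetter--Drinfeld monoids}\label{sec:bim}

Throughout this section we work in the setting of Example \ref{ex:bicomod}. For
a graph, $p:Y\to A$ is the equalizer of $\rho$ and $1\ot u$. The right coaction
on $Y$ is trivial and the left one is the restriction of $\lambda$. Moreover
$j.\alpha_X=p\ot u$ and $j.\beta_X=(i\ot 1).\lambda$, so that
\begin{equation}\label{eq:jq}
j.q_X=(q_1\ot 1).(1\ot\lambda):YX\to AX .
\end{equation}

\subsection{Bimonoids}

Let $B$ be a bimonoid and let $Y$ be a left $B$-comodule monoid. For a morphism
$l:BY\to Y$ put
\begin{align*}
x&:=(l\ot 1).(1\ot c).(\delta\ot 1):BY\to YB,\\
\tau&:=(l\ot 1).(1\ot c).(\lambda\ot 1):Y^2\to Y^2 .
\end{align*}
Recall (see \cite{Bespalov}) that $Y$ is a \emph{Yetter--Drinfeld monoid} if $l$
is an associative and unital action such that
\begin{gather}
l.(1\ot m)=m.(1\ot l).(x\ot 1),\qquad l.(1\ot u)=u.\varepsilon,
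\label{eq:modmon}\\
(m\ot 1).(1\ot c).(\lambda\ot 1).x=(m\ot l).(1\ot c\ot 1).(\delta\ot\lambda).
\label{eq:YD}
\end{gather}
It is \emph{commutative} if $m.\tau=m$.

\begin{theorem}\label{thm:YD}
The following categories are equivalent.
\begin{itemize}
\item The category whose\\
\underline{objects} are the cotensor categories, over arbitrary bimonoids in
$\M$, for which $q_1$ is invertible;\\
\underline{morphisms} are the functors.
\item The category whose\\
\underline{objects} consist of a bimonoid $B$ and a commutative Yetter--Drinfeld
monoid $Y$ over it;\\
\underline{morphisms} consist of a bimonoid morphism $b:B\to B'$ and a monoid
morphism $y:Y\to Y'$ with $y.l=l'.(b\ot y)$ and $\lambda'.y=(b\ot y).\lambda$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that graphs with invertible $q_1$ are equivalent to
Yetter--Drinfeld monoids, and then determine which of them are categories.

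The $B$-bicomodules in $\M$ form a monoidal category $\mathsf E$ via the
diagonal coactions, and $\K$ is the category of monoids in $\mathsf E$. Regard a
left comodule monoid $Y$ as an object of $\K$ with the trivial right coaction.
Then $YB$ is a cofree right comodule, so right colinear morphisms into it
correspond bijectively to morphisms into $Y$, by composition with
$1\ot\varepsilon$. In particular, the right colinear morphisms $BY\to YB$ are
exactly the morphisms $x$ above, with $l=(1\ot\varepsilon).x$. The four axioms
\begin{align*}
x.(m\ot 1)&=(1\ot m).(x\ot 1).(1\ot x), & x.(u\ot 1)&=1\ot u,\\
x.(1\ot m)&=(m\ot 1).(1\ot x).(x\ot 1), & x.(1\ot u)&=u\ot 1
\end{align*}
of a distributive law are equalities of right colinear morphisms into $YB$.
Composed with $1\ot\varepsilon$, the first two say that $l$ is an action and the
last two give \eqref{eq:modmon}. Left colinearity of $x$ is an equality of right
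colinear morphisms into the cofree comodule $(BY)B$. Composed with
$1\ot 1\ot\varepsilon$, it gives \eqref{eq:YD}. Thus Yetter--Drinfeld structures
on $Y$ are the same as distributive laws $BY\to YB$ in $\mathsf E$.

Such a distributive law makes $A:=YB$ an object of $\K$, and a graph with
$i=u\ot 1$. For any left comodule $X$, the morphism $1\ot\lambda:YX\to YBX$ is a
split equalizer of $1\ot\delta\ot 1$ and $1\ot 1\ot\lambda$. For $X=I$ this
gives $A\bx I=Y$, $p=1\ot u$ and $q_1=1$. By \eqref{eq:jq} it then shows that
every $q_X$ is invertible, with
\begin{equation}\label{eq:qinv}
q_X^{-1}=(1\ot\varepsilon\ot 1).j .
\end{equation}
Conversely, take a graph with invertible $q_1$. By \cite[Lemma 1.5]{BohmI},
applied in $\mathsf E$, the morphism $q_1^{-1}.(i*p)$ is a distributive law for
which $q_1:YB\to A$ is an isomorphism of graphs.

A morphism $(b,a)$ between two graphs of the form $YB$ restricts to a monoid
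morphism $y:Y\to Y'$ with $\lambda'.y=(b\ot y).\lambda$, and
$a=a.(p*i)=(p'.y)*(i'.b)=y\ot b$. Since $i*p=x$, the multiplicativity of $a$
gives $(y\ot b).x=x'.(b\ot y)$, which is equivalent to $y.l=l'.(b\ot y)$.
Conversely, if $(b,y)$ is as in the theorem, then this identity for $x$ makes
$y\ot b$ a monoid morphism, and it is compatible with $i$ and with both
coactions. This proves the equivalence between graphs with invertible $q_1$ and
Yetter--Drinfeld monoids.

For the graph $A=YB$ all $q_n$ are invertible. So by Theorem \ref{thm:core} it
is a category, in a unique way, exactly when $d:=(p*1).q_2^{-1}$ satisfies
$d.r=p.m$. Multiplying in the monoid $A^2$ we find
$$
j.r=\big((i\ot p).\lambda\big)*(p\ot u)=(x\ot p).(1\ot c).(\lambda\ot 1).
$$
By \eqref{eq:qinv} we get $q_2^{-1}.r=(1\ot p).\tau$, and so $d.r=p.m.\tau$. As
$p$ is a monomorphism, the Peiffer condition is $m.\tau=m$. Finally, all
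morphisms of graphs between these categories are functors by Lemma
\ref{lem:functor}.
\end{proof}

\begin{corollary}\label{cor:Hopf}
If $B$ is a Hopf monoid, then $q_1$ is invertible for every graph over $B$.
Hence the category of all cotensor categories over Hopf monoids is equivalent to
that of commutative Yetter--Drinfeld monoids over Hopf monoids.
\end{corollary}

\begin{proof}
This is an instance of the fundamental theorem of Hopf modules. We give the
argument in order to show that the antipode $z$ need not be invertible. For
morphisms $\varphi:A\to D$ and $g:B\to D$ into a monoid put
$\varphi\star g:=(\varphi*g).\rho$. This is a right action of the convolution
monoid of morphisms $B\to D$, whose product we also write as $\star$. If $g$ is
a monoid morphism, then its convolution inverse is $g.z$.

For the monoid morphisms $f:=1\ot u:A\to AB$ and $f':=u\ot 1:B\to AB$ we have
$\rho=f\star f'$ and $\rho.i=(f.i)\star f'$. Taking inverses,
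$\rho.i.z=(f'.z)\star(f.i.z)$. So $\Pi:=1\star(i.z):A\to A$ satisfies
$$
\rho.\Pi=f\star f'\star(f'.z)\star(f.i.z)=f.\Pi .
$$
Therefore $\Pi=p.\pi$ for some $\pi:A\to Y$, and
$q_1.(\pi\ot 1).\rho=\Pi\star i=1$. On the other hand,
$\rho.q_1=(q_1\ot 1).(1\ot\delta)$ gives
$\Pi.q_1=p*(i\star(i.z))=p\ot\varepsilon$. Hence $\pi.q_1=1\ot\varepsilon$, and
$(\pi\ot 1).\rho.q_1=1$.
\end{proof}

\begin{example}\label{ex:bimgraph}
Any reflexive graph of bimonoids $s,t:A\to B$, $i:B\to A$ in $\M$ is a graph in
our sense, with
$$
\lambda=(t\ot 1).\delta,\qquad \rho=(1\ot s).\delta .
$$
If $q_1$ is invertible, for instance if $B$ is a Hopf monoid, then it underlies
a cotensor category if and only if $m.\tau=m$. The category is then unique.

In \cite[Example 3.12]{BohmII} it is assumed in addition that $c$ is a symmetry,
that $c.(s\ot 1).\delta=(1\ot s).\delta$ and that
$(t\ot 1).c.\delta=(t\ot 1).\delta$. Then the cotensor products are relative
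pullbacks by \cite[Example 3.3]{BohmI}, the coaction on $Y$ is
$(k\ot 1).\delta$, and $m.\tau=m$ is the Peiffer condition of that example.
\end{example}

\subsection{Braided crossed modules}

Let now $\M$ be the category of vector spaces over a field, and let all Hopf
algebras called $B$ have bijective antipodes. We use Sweedler's notation
$\delta(a)=a_1\ot a_2$, and we regard $B$ as a subalgebra of $A$ via $i$.

We need the theorem of Radford and Majid \cite{Radford,MajidBos}. It says that
the split epimorphisms $s:A\to B$ of Hopf algebras are, up to isomorphism, the
biproducts $A=YB$ of Hopf algebras $Y$ in the braided category of
Yetter--Drinfeld $B$-modules. Write $\tr$ for the action on $Y$,
$v\mapsto v_{-1}\ot v_0$ for the coaction, $v\mapsto v^1\ot v^2$ for the
comultiplication and $z_Y$ for the antipode. Then for $h\in B$ and $v\in Y$,
\begin{equation}\label{eq:biprod}
hv=(h_1\tr v)h_2,\qquad \delta(v)=v^1(v^2)_{-1}\ot(v^2)_0,\qquad
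z(v)=z(v_{-1})z_Y(v_0)
\end{equation}
in $A$, and $s(vh)=\varepsilon(v)h$. Conversely, $Y$ is recovered as the right
coinvariant subalgebra of $A$, with the adjoint action, the coaction
$(s\ot 1).\delta$ and the comultiplication $(\Pi\ot 1).\delta$. By these
formulas, the morphisms of split epimorphisms are the pairs $(b,y\ot b)$ where
$b$ is a Hopf algebra map, and $y$ is an algebra and coalgebra map intertwining
the actions and coactions along $b$.

A \emph{braided crossed module} \cite[Section 3]{Majid} consists of such $B$ and
$Y$ and an algebra map $k:Y\to B$ with $\varepsilon.k=\varepsilon$ and
\begin{align}
k(h\tr v)&=h_1k(v)z(h_2),\label{eq:M1}\\
\delta(k(v))&=k(v^1)(v^2)_{-1}\ot k((v^2)_0),\label{eq:M2}\\
k(v)\tr v'&=v^1\big((v^2)_{-1}\tr v'\big)z_Y((v^2)_0).\label{eq:M3}
\end{align}

\begin{theorem}\label{thm:Majid}
The following categories are equivalent.
\begin{itemize}
\item The category whose\\
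\underline{objects} are reflexive graphs of Hopf algebras, together with a
cotensor category structure on the graph of Example \ref{ex:bimgraph};\\
\underline{morphisms} are the functors which consist of Hopf algebra maps.
\item The category whose\\
\underline{objects} are the braided crossed modules;\\
\underline{morphisms} are the pairs $(b,y)$ as above for which $k'.y=b.k$.
\end{itemize}
\end{theorem}

\begin{proof}
Write $A=YB$. The algebra maps $t:A\to B$ with $t.i=1$ are the maps
$t(vh)=k(v)h$, where $k$ is an algebra map with $hk(v)=k(h_1\tr v)h_2$. This
last condition is equivalent to \eqref{eq:M1}. Such a $t$ is counital and
comultiplicative if and only if it is so on the elements of $Y$. By
\eqref{eq:biprod}, this means $\varepsilon.k=\varepsilon$ and \eqref{eq:M2}. A
morphism $(b,y\ot b)$ commutes with $t$ if and only if $k'.y=b.k$, and then it
is a morphism of graphs.

In view of Example \ref{ex:bimgraph} and Lemma \ref{lem:functor}, it remains to
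show that $m.\tau=m$ is equivalent to \eqref{eq:M3}. Here $\tau$ is formed with
the action $\tr$ and the coaction $\lambda=(t\ot 1).\delta$. For $a\in A$
consider the conditions
\begin{itemize}
\item[(i)] $av'=(t(a_1)\tr v')a_2$ for all $v'\in Y$,
\item[(ii)] $a_1v'z(a_2)=t(a)\tr v'$ for all $v'\in Y$.
\end{itemize}
By the antipode axioms, (i) holds for all $a$ if and only if (ii) does. The
elements satisfying either one of them form a subalgebra, which contains $B$ by
\eqref{eq:biprod}. So either condition holds on $A$ as soon as it holds on $Y$.
Now (i) on $Y$ says that $m.\tau=m$. By \eqref{eq:biprod},
$$
v_1v'z(v_2)=v^1(v^2)_{-2}\,v'\,z((v^2)_{-1})z_Y((v^2)_0)
=v^1\big((v^2)_{-1}\tr v'\big)z_Y((v^2)_0),
$$
so (ii) on $Y$ is \eqref{eq:M3}.
\end{proof}

\begin{proposition}\label{prop:groupoid}
For any category as in Theorem \ref{thm:Majid}, the composition is the
restriction to $A\bx A$ of the associative product
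$a\circ a':=a_1z(s(a_2))a'$ on $A$. The map $a^-:=s(a_1)z(a_2)t(a_3)$ is an
inversion, in the sense that
\begin{gather*}
\lambda(a^-)=s(a_1)\ot(a_2)^-,\qquad \rho(a^-)=(a_1)^-\ot t(a_2),\\
(a_1)^-\circ a_2=s(a),\qquad a_1\circ(a_2)^-=t(a).
\end{gather*}
\end{proposition}

\begin{proof}
With $\Pi$ as in the proof of Corollary \ref{cor:Hopf} we have
$a\circ a'=\Pi(a)a'$ and $\Pi(vh)=v\varepsilon(h)$. So $\circ$ restricts to $d$
by \eqref{eq:qinv}. It is associative because $\Pi(va')=v\Pi(a')$ for $v\in Y$.
The first two identities follow by applying $t\ot 1$ and $1\ot s$ to
$$
\delta(a^-)=s(a_1)z(a_4)t(a_5)\ot s(a_2)z(a_3)t(a_6).
$$
Using the second one,
$(a_1)^-\circ a_2=(a_1)^-z(t(a_2))a_3=s(a_1)z(a_2)a_3=s(a)$. Finally,
$a_1\circ(a_2)^-=a_1z(s(a_2))s(a_3)z(a_4)t(a_5)=t(a)$.
\end{proof}

The product $\circ$ is counital. It obeys the unit, source, target and
interchange laws because $d$ is a composition. So the only axiom of a strict
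quantum 2-group \cite[Definitions 2.3 and 2.5]{Majid} which we have not verified
is that $\circ$ be comultiplicative on the whole of $A\ot A$. This axiom has to
be given up, however the product is chosen.

\begin{example}
Assume that the characteristic is not $2$. Let $B$ be the group algebra of
$\{1,g\}$. Let $Y$ be generated by a primitive element $\theta$ with
$\theta^2=0$, with the action $g\tr\theta=-\theta$ and the coaction
$\theta\mapsto g\ot\theta$. Put $k(\theta)=0$. Then $A$ is Sweedler's Hopf
algebra, $\delta(\theta)=\theta\ot 1+g\ot\theta$, and $s=t$. Since
$\tau(\theta\ot\theta)=-\theta\ot\theta$ and $\theta^2=0$, we have $m.\tau=m$.
So this is a cotensor category. It lies outside the setting of \cite{BohmII},
because
$$
(1\ot s).\delta(\theta)=\theta\ot 1\neq\theta\ot g=c.(s\ot 1).\delta(\theta).
$$

Suppose that some comultiplicative product $\circ$ on $A$ satisfies the unit
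laws $a_1\circ s(a_2)=a=t(a_1)\circ a_2$. These give $1\circ 1=1$,
$g\circ g=g$ and $\theta\circ 1=\theta=g\circ\theta$. Comultiplicativity at
$\theta\ot 1$ says that $\delta(\theta)=\theta\ot 1+(g\circ 1)\ot\theta$, so
$g\circ 1=g$. Comultiplicativity at $g\ot\theta$ then says that
$\delta(\theta)=\theta\ot g+g\ot\theta$, a contradiction.
\end{example}

\end{document}
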